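\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\HH}{\breve H^1_{\rm div}}
\newcommand{\hex}{h^{\rm ex}}
\newcommand{\hp}{{h^{\rm ex}}'}
\newcommand{\Bex}{{B^{\rm ex}}'}
\newcommand{\Aperp}{A^{\rm ex}_{\perp}}
\newcommand{\Apar}{A^{\rm ex}_{\|}}

\title{A short proof of the thin film limits\\ for Ginzburg--Landau in strong magnetic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the compactness and $\Gamma$-convergence theorems of Alama, Bronsard and Galv\~ao-Sousa for a superconducting film of thickness $\eps$ in a strong oblique field, in all three regimes. An integration by parts shows that the induced potential is $O(\eps^{1/3})$ in $L^6(\R^3)$, whatever the applied field. The recovery sequences are explicit, and no auxiliary differential equation is solved. One clause of the original compactness statement, the $H^1$ convergence of a gauge transform of the order parameter, is false as written. We give a counterexample and prove the sharp replacement. The $\Gamma$-limits are unaffected.
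\end{abstract}

\section{Introduction}

This paper concerns the Ginzburg--Landau model for a thin superconducting film in a constant magnetic field. Write $x=(x',x_3)$ for points and vectors of $\R^3$. Let $\omega\subset\R^2$ be a bounded Lipschitz domain, and let $f,g$ be Lipschitz functions on $\omega$ such that $d:=g-f$ has a positive lower bound. The film and the applied field are
$$
\Omega_\eps=\{{\bf x}:\ {\bf x}'\in\omega,\ \eps f({\bf x}')<{\bf x}_3<\eps g({\bf x}')\},
\qquad {\bf h}^{\rm ex}_\eps=(\rho_\eps\hp,\hex_3),
$$
where $0<\eps\le1$, $\rho_\eps\ge0$, and $\hex\in\R^3$ is fixed. For fixed $\kappa>0$, an order parameter ${\bf u}$ and a vector potential ${\bf A}$ have the energy per unit thickness
$$
\frac1{2\eps}\int_{\Omega_\eps}\Big(|(\nabla-i{\bf A}){\bf u}|^2+\frac{\kappa^2}2(1-|{\bf u}|^2)^2\Big)
+\frac1{2\eps}\int_{\R^3}|\nabla\times{\bf A}-{\bf h}^{\rm ex}_\eps|^2 .
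$$

Chapman, Du \& Gunzburger \cite{CDG} derived a two-dimensional limit for fields independent of $\eps$, and Contreras \& Sternberg \cite{CS} obtained a $\Gamma$-limit for thin shells. Alama, Bronsard \& Galv\~ao-Sousa \cite{ABG} allowed $\rho_\eps$ to diverge and found three different $\Gamma$-limits. In \cite{ABG2} they also let $\kappa\to\infty$. Our aim is a simpler proof of the $\Gamma$-convergence theorems of \cite{ABG}, which we quote from the arXiv version. We know of no earlier proof other than theirs.

We use their variables, $x=({\bf x}',{\bf x}_3/\eps)$, $u(x)={\bf u}({\bf x})$ and $A(x)=({\bf A}',\eps{\bf A}_3)({\bf x})$, so that the film becomes the Lipschitz domain $\Omega:=\Omega_1$. With $\lambda=\eps\rho_\eps$, the rescaled applied field has the potential
\begin{gather*}
A^\lambda:=\Aperp+\lambda\Apar,\qquad \Aperp=\tfrac12\hex_3(-x_2,x_1,0),\\
\Apar=\tfrac12(\hex_2x_3,\,-\hex_1x_3,\,\hex_1x_2-\hex_2x_1).
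\end{gather*}
Note that $A^\lambda_3$ does not depend on $x_3$. Let $\mathcal D$ be the space of smooth, compactly supported, divergence-free vector fields on $\R^3$. As in \cite{GP}, let $\HH\subset L^6(\R^3;\R^3)$ be its completion in the norm $\|\nabla B\|_{L^2}$. A configuration is a pair $(u,A)$ with $u\in H^1(\Omega;\C)$ and $A=A^\lambda+B$, where the \emph{induced potential} $B$ belongs to $\HH$. Its energy is $I_\eps(u,A)=E_\eps(u,A)+M_\eps(B)$, with
\begin{align*}
E_\eps(u,A)&=\frac12\int_\Omega\Big(|(\nabla'-iA')u|^2+\frac1{\eps^2}|(\partial_3-iA_3)u|^2+\frac{\kappa^2}2(1-|u|^2)^2\Big)dx,\\
M_\eps(B)&=\frac12\int_{\R^3}\Big(|(\nabla\times B)_3|^2+\frac1{\eps^2}|(\nabla\times B)'|^2\Big)dx .
\end{align*}
Throughout, $\eps_n\to0^+$, $\rho_n=\rho_{\eps_n}$, $\lambda_n=\eps_n\rho_n$ and $A_n=A^{\lambda_n}+B_n$. By $\Gamma$-convergence with respect to a given notion of convergence we mean the $\liminf$ inequality along every convergent sequence, together with the existence of a recovery sequence for every limit.

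Our starting point is the estimate
\begin{equation}\label{key}
\|B\|_{L^6(\R^3)}^2\le C\eps^{2/3}M_\eps(B),
\end{equation}
which disposes of the induced potential in all regimes at once. It replaces the argument of \cite{ABG,ABG2}, in which a weak limit of the potentials is extracted and then identified by means of the div--curl system studied in \cite{GP}.

\subsection*{The critical regime}
The principal case is $\lambda_n\to L\in(0,\infty)$, normalized in \cite{ABG} to $L=1$. The limit is defined on $\mathcal V_0:=H^1(\omega;\C)\times L^2(\omega;\C)$ by
\begin{gather*}
I^L(v,b)=\frac12\int_\omega d\,\Big(|(\nabla'-i\Bex)v|^2+|b|^2+\frac{L^2d^2}{12}|\hp|^2|v|^2+\frac{\kappa^2}2(1-|v|^2)^2\Big)dx',\\
\Bex:=(\Aperp)'+L\,\frac{f+g}2\,(\hex_2,-\hex_1).
\end{gather*}
Section~\ref{critsec} proves this. We keep from \cite{ABG} the gauge transformation, the vertical averaging which produces $I^L$, and the ansatz $v+\eps x_3b$ for the upper bound, in which $b$ must first be smoothed.

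The compactness statement in \cite{ABG} also asserts that the gauge transforms $v_n$ in \eqref{defs} below converge weakly in $H^1$. Example~\ref{ex} shows that they need not belong to $H^1$. We prove that they converge weakly in $W^{1,p}$ for every $p<2$, and in $H^1$ when the $u_n$ are uniformly bounded. The $\Gamma$-convergence holds in the original topology without change.

\subsection*{The subcritical regime}
The proof in Section~\ref{critsec} allows $L=0$, so the regime $\lambda_n\to0$ needs no second pass through the argument. When $\rho_n$ has a finite limit there is one more limiting variable, the magnetic Cosserat vector. To recover it, \cite{ABG} approximates by simple functions, mollifies, truncates, and solves a Poisson equation and a div--curl system. In Section~\ref{subsec} we use one formula instead. General thin film problems under differential constraints are treated in \cite{Kr,KR}; those results are not needed here.

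\subsection*{The supercritical regime}
When $\lambda_n\to\infty$ only the normal state survives. In Section~\ref{supersec} the strong convergence $u_n\to0$ is deduced from \eqref{key} and the classical commutator bound for a constant magnetic field.

\section{Critical Case}\label{critsec}

We begin with \eqref{key}. Its ingredients are classical: a variant of the div--curl identity, and a stretched Sobolev inequality (a case of the anisotropic inequalities of \cite{T}). For potentials in the Coulomb gauge of the \emph{unscaled} variables, a bound by a power of the thickness follows directly from the Sobolev inequality (compare \cite{CS}). Identity \eqref{id} gives the same bound in the present gauge.

\begin{lemma}\label{lem:key}
For $B\in\HH$ and $0<\eps\le1$ we have $\|\nabla B\|_{L^2}^2\le2M_\eps(B)$, and \eqref{key} holds with an absolute constant $C$.
\end{lemma}

\begin{proof}
By density we may take $B\in\mathcal D$. Write $\|\cdot\|$ for the norm of $L^2(\R^3)$. Since $\nabla\times\nabla\times B=-\Delta B$, we have $\|\nabla B\|^2=\|\nabla\times B\|^2\le2M_\eps(B)$. Integration by parts also gives $\int\partial_3B'\cdot\nabla'B_3=\int(\nabla'\cdot B')\,\partial_3B_3=-\|\partial_3B_3\|^2$, whence
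\begin{equation}\label{id}
\|(\nabla\times B)'\|^2=\|\partial_3B'-\nabla'B_3\|^2=\|\partial_3B\|^2+\|\nabla B_3\|^2 .
\end{equation}
In particular $\eps^{-2}\|\partial_3B\|^2\le2M_\eps(B)$. The Sobolev inequality for $y\mapsto B(y',y_3/\eps)$ now gives
\[
\eps^{1/3}\|B\|_{L^6}^2\le C\eps\big(\|\nabla'B\|^2+\eps^{-2}\|\partial_3B\|^2\big)\le4C\eps M_\eps(B).\qedhere
\]
\end{proof}

Consequently, in every regime, a sequence with $\sup_nI_{\eps_n}(u_n,A_n)<\infty$ satisfies
\begin{equation}\label{bounds}
B_n\to0\ \text{in }L^6(\R^3),\qquad B_n\wto0\ \text{in }\HH,\qquad
\|u_n\|_{L^4(\Omega)}+\|(\nabla-iA_n)u_n\|_{L^2(\Omega)}\le C .
\end{equation}
Following \cite{ABG}, we attach to $(u_n,A_n)$ the functions
\begin{equation}\label{defs}
\Phi_n:=\int_0^{x_3}(A_n)_3(x',t)\,dt,\qquad v_n:=u_ne^{-i\Phi_n},\qquad
b_n:=\frac1{\eps_nd}\int_f^g\partial_3v_n\,dx_3 .
\end{equation}
Both $u_n$ and $e^{-i\Phi_n}$ are in $H^1(\Omega)$, so $v_n\in W^{1,1}(\Omega)$ and the product rule applies. Thus $\partial_3v_n=e^{-i\Phi_n}(\partial_3-i(A_n)_3)u_n$, and by the Cauchy--Schwarz inequality
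\begin{equation}\label{cs}
\int_\omega d\,|b_n|^2\,dx'\le\frac1{\eps_n^2}\int_\Omega|(\partial_3-i(A_n)_3)u_n|^2\,dx .
\end{equation}

\begin{theorem}\label{thm:crit}
Let $\lambda_n\to L\in[0,\infty)$ and put $\theta:=x_3A^L_3(x')$.
\begin{enumerate}
\item[(i)] If $\sup_nI_{\eps_n}(u_n,A_n)<\infty$, there are a subsequence and $(v,b)\in\mathcal V_0$ such that
\begin{equation}\label{conv}
u_n\wto u:=ve^{i\theta}\ \text{in }H^1(\Omega),\qquad B_n\wto0\ \text{in }\HH,\qquad b_n\wto b\ \text{in }L^2(\omega).
\end{equation}
Moreover $v_n\wto v$ in $W^{1,p}(\Omega)$ for all $1<p<2$, and in $H^1(\Omega)$ if $\sup_n\|u_n\|_{L^\infty}<\infty$.
\item[(ii)] The functionals $I_{\eps_n}$ $\Gamma$-converge to $I^L$ with respect to \eqref{conv}. This remains true if the condition $v_n\wto v$ in $H^1(\Omega)$ is added to \eqref{conv}.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:crit} (i)]
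By \eqref{bounds}, $A_n\to A^L$ in $L^4(\Omega)$, and $\nabla u_n=(\nabla-iA_n)u_n+iA_nu_n$ is bounded in $L^2$. Along a subsequence, $u_n\wto u$ in $H^1$, and so $u_n\to u$ in $L^4$ by Rellich's theorem. Hence $A_nu_n\to A^Lu$ in $L^2$, and
\begin{equation}\label{weak}
(\nabla-iA_n)u_n\wto(\nabla-iA^L)u,\qquad|u_n|^2\to|u|^2\qquad\text{in }L^2(\Omega).
\end{equation}
The third component of $(\nabla-iA_n)u_n$ is $O(\eps_n)$ in $L^2$, so $\partial_3(ue^{-i\theta})=0$. The vertical sections of $\Omega$ are intervals of length at least $\inf d>0$, so $u=ve^{i\theta}$ with $v\in H^1(\omega)$. By \eqref{cs}, $b_n$ converges weakly along a further subsequence. This proves \eqref{conv}.

It remains to consider $v_n$. Choose $R\ge\sup(|f|+|g|)$. By \eqref{bounds}, $\Phi_n\to\theta$ in $L^4(\Omega)$, so $v_n\to v$ in $L^2$ and it suffices to bound $\nabla v_n$. We know that $\partial_3v_n\to0$ in $L^2$, while
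$$
|\nabla'v_n|\le|\nabla'u_n|+G_n|u_n|,\qquad G_n(x'):=\int_{-R}^R|\nabla'(A_n)_3(x',t)|\,dt,
$$
and $G_n$ is bounded in $L^2(\omega)$. This settles the case of uniformly bounded $u_n$. In general, extend $u_n$ to a bounded sequence in $H^1(\R^3)$. For $1<p<2$ and $1/s=1/p-1/2$, H\"older's inequality and the embedding $H^1(\R^2)\subset L^s(\R^2)$ give
\[
\int_\Omega(G_n|u_n|)^p\le\|G_n\|^p_{L^2(\omega)}\int_{-R}^R\|u_n(\cdot,t)\|^p_{L^s}\,dt
\le C\int_{-R}^R\|u_n(\cdot,t)\|^p_{H^1}\,dt\le C.\qedhere
\]
\end{proof}

For part (ii) we write $I^L$ in terms of $u=ve^{i\theta}$. Put $m=(f+g)/2$ and $k=L(\hex_2,-\hex_1)$. Then $(A^L)'-\nabla'\theta=\Bex+(x_3-m)k$, so
$$
e^{-i\theta}(\nabla'-i(A^L)')u=(\nabla'-i\Bex)v-i(x_3-m)kv .
$$
On the interval $(f,g)$ the function $x_3-m$ has mean $0$ and mean square $d^2/12$. Therefore
\begin{equation}\label{lift}
I^L(v,b)=\frac12\int_\Omega\Big(|(\nabla'-i(A^L)')u|^2+\frac{\kappa^2}2(1-|u|^2)^2\Big)dx+\frac12\int_\omega d\,|b|^2\,dx' .
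\end{equation}

\begin{proposition}[$\Gamma$-$\liminf$ inequality]\label{prop:inf}
Let $\lambda_n\to L\in[0,\infty)$. If a sequence of bounded energy satisfies \eqref{conv}, then $\liminf_nE_{\eps_n}(u_n,A_n)\ge I^L(v,b)$.
\end{proposition}

\begin{proof}
As above, \eqref{weak} holds. Bound the vertical term of $E_{\eps_n}$ from below by \eqref{cs}. Weak lower semicontinuity of the $L^2$ norms then yields the right-hand side of \eqref{lift}.
\end{proof}

\begin{proposition}[$\Gamma$-$\limsup$ inequality]\label{prop:sup}
Let $\lambda_n\to L\in[0,\infty)$, let $(v,b)\in\mathcal V_0$, and let $B_n\in\mathcal D$ satisfy $\|B_n\|_{C^1(\R^3)}\to0$. There are $u_n\in H^1(\Omega;\C)$ such that $u_n\to ve^{i\theta}$ and $v_n\to v$ in $H^1(\Omega)$, $b_n\to b$ in $L^2(\omega)$, and $E_{\eps_n}(u_n,A_n)\to I^L(v,b)$.
\end{proposition}

\begin{proof}
Take $\beta_n\in C_c^\infty(\omega;\C)$ with $\beta_n\to b$ in $L^2$. By repeating each term often enough, we may arrange that $\eps_n\|\beta_n\|_{C^1}\to0$. Set
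$$
u_n:=(v+\eps_nx_3\beta_n)\,e^{i\Phi_n}.
$$
Then $v_n=v+\eps_nx_3\beta_n\to v$ in $H^1$, $b_n=\beta_n$, and \eqref{cs} is an equality. Since $A_n\to A^L$ and $\Phi_n\to\theta$ in $C^1(\overline\Omega)$, we have $u_n\to ve^{i\theta}$ in $H^1$, and both limits in \eqref{weak} are strong. We conclude by \eqref{lift}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crit} (ii)]
For the lower bound we may pass to a subsequence realizing the $\liminf$ and assume that its energy is bounded. Proposition~\ref{prop:inf} then applies, and $M_\eps\ge0$. For the upper bound take $B_n=0$ in Proposition~\ref{prop:sup}. The lower bound assumes no convergence of $v_n$, and the recovery sequence has $v_n\to v$ in $H^1$, so both versions of (ii) follow.
\end{proof}

The theorem is proved. The following remark and example only compare its statement with \cite{ABG}.

\begin{remark}
The introduction of \cite{ABG} uses the vertical mean of $\eps_n^{-1}(\partial_3-i(A_n)_3)u_n$ in place of $b_n$. The theorem also holds with this choice: \eqref{cs} is unchanged, and in the recovery sequence one replaces the factor $x_3$ by $\int_0^{x_3}e^{-i\Phi_n(x',t)}\,dt$.
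\end{remark}

\begin{example}\label{ex}
For any film and any $\hex$ and $L$, bounded energy does not imply $v_n\in H^1(\Omega)$. Fix $x_0\in\omega$ and let $r=|x'-x_0|$. Let $q$ be a real function, compactly supported in $\omega$, smooth away from $x_0$, and equal to $|\ln r|^{1/3}$ near $x_0$. There
$$
|\nabla'q|^2=\tfrac19r^{-2}|\ln r|^{-4/3},\qquad q^2|\nabla'q|^2=\tfrac19r^{-2}|\ln r|^{-2/3},
$$
so $q\in H^1(\R^2)$ but $q\nabla'q\notin L^2(\omega)$. Take $\ell>\operatorname{diam}\omega$ and $\eta\in C_c^\infty(\R)$ with $\eta=1$ on $[-R,R]$, and put
$$
Q(x')=\int_0^\ell q(x_1-t,x_2)\,dt,\qquad F=\big(-\dot\eta(x_3)Q,\ 0,\ \eta(x_3)\partial_1Q\big).
$$
Since $\partial_1Q=q(x')-q(x_1-\ell,x_2)$, the field $F$ is in $H^1(\R^3)$, and $F_3=q$ on $\omega\times[-R,R]$. It is divergence-free and compactly supported, so $F\in\HH$ by mollification.

Let $B_n=\eps_nF$ and $u_n=q\exp(ix_3A_3^{\lambda_n})$. Then $u_n$ is bounded in $H^1(\Omega)$, $A_n$ is bounded in $L^4(\Omega)$, $|(\partial_3-i(A_n)_3)u_n|=\eps_nq^2$, and $2M_{\eps_n}(B_n)\le\|\nabla\times F\|_{L^2}^2$. So the energy is bounded. However,
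$$
v_n=qe^{-i\eps_nx_3q},\qquad|\nabla'v_n|^2=(1+\eps_n^2x_3^2q^2)|\nabla'q|^2 .
$$
As $\int_f^gx_3^2\,dx_3\ge d^3/12$, no $v_n$ belongs to $H^1(\Omega)$. The range $p<2$ in Theorem~\ref{thm:crit} is therefore sharp.
\end{example}

\section{Subcritical Case}\label{subsec}

Let $\lambda_n\to0$. Theorem~\ref{thm:crit} applies with $L=0$, $\theta=0$ and $u=v$, and it only remains to keep track of the parallel magnetic field.

\begin{theorem}\label{thm:fin}
Let $\rho_n\to\rho\in[0,\infty)$ and $c_n':=\eps_n^{-1}(\nabla\times A_n)'$. Every sequence of bounded energy has a subsequence satisfying \eqref{conv} and
\begin{equation}\label{convc}
c_n'-\rho_n\hp\wto c'-\rho\hp\quad\text{in }L^2(\R^3;\R^2),
\end{equation}
for some $(u,b)\in\mathcal V_0$ and $c'\in\rho\hp+L^2(\R^3;\R^2)$. The $\Gamma$-limit of $I_{\eps_n}$ with respect to \eqref{conv} and \eqref{convc} is
$$
I^0(u,b)+\frac12\int_{\R^3}|c'-\rho\hp|^2\,dx .
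$$
\end{theorem}

\begin{theorem}\label{thm:inf}
Let $\lambda_n\to0^+$, $\limsup_n\rho_n=\infty$ and $c_n':=\lambda_n^{-1}(\nabla\times A_n)'$. Every sequence of bounded energy has a subsequence satisfying \eqref{conv}, for some $(u,b)\in\mathcal V_0$, and $c_n'-\hp\wto0$ in $L^2(\R^3;\R^2)$. The $\Gamma$-limit of $I_{\eps_n}$ with respect to these convergences is $I^0(u,b)$.
\end{theorem}

\subsection{Compactness and the $\Gamma$-liminf inequality}
Put $w_n:=\eps_n^{-1}(\nabla\times B_n)'$, so that $M_{\eps_n}(B_n)\ge\frac12\|w_n\|_{L^2}^2$. If the energy is bounded, then $w_n$ is bounded in $L^2$.

In Theorem~\ref{thm:fin} we have $c_n'-\rho_n\hp=w_n$. This gives \eqref{convc} along a subsequence. The lower bound follows from Proposition~\ref{prop:inf} and weak lower semicontinuity of the $L^2$ norm.

In Theorem~\ref{thm:inf} we have $c_n'-\hp=w_n/\rho_n$. This tends to zero along a subsequence on which $\rho_n\to\infty$, and we apply Theorem~\ref{thm:crit}~(i) to that subsequence. The lower bound is that of Theorem~\ref{thm:crit}~(ii).

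\subsection{The $\Gamma$-limsup inequality}
The recovery sequence with $B_n=0$ has $c_n'=\hp$ in Theorem~\ref{thm:inf}, and so completes its proof. For Theorem~\ref{thm:fin} we use the following lemma.

\begin{lemma}\label{lem:dense}
The fields $(\nabla\times F)'$ with $F\in\mathcal D$ are dense in $L^2(\R^3;\R^2)$.
\end{lemma}

\begin{proof}
For $\psi\in C_c^\infty(\R^3;\R^2)$ the field $(\partial_3\psi,-\nabla'\cdot\psi)$ is divergence-free. Hence
$$
F:=\nabla\times(\partial_3\psi,-\nabla'\cdot\psi)\in\mathcal D\qquad\text{satisfies}\qquad(\nabla\times F)'=-\Delta\partial_3\psi .
$$
If $w\in L^2$ is orthogonal to all these fields, then $\Delta\partial_3w=0$ in the sense of distributions. Taking Fourier transforms, $|\xi|^2\xi_3\hat w(\xi)=0$ a.e., so $w=0$.
\end{proof}

Choose $F_n\in\mathcal D$ with $(\nabla\times F_n)'\to w:=c'-\rho\hp$ in $L^2$. Repeating terms as before, we may assume that $\eps_n(\|F_n\|_{C^1}+\|\nabla F_n\|_{L^2})\to0$. Then $B_n:=\eps_nF_n$ tends to zero in $C^1$ and in $\HH$, the convergence \eqref{convc} holds strongly, and
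$$
2M_{\eps_n}(B_n)=\eps_n^2\|(\nabla\times F_n)_3\|_{L^2}^2+\|(\nabla\times F_n)'\|_{L^2}^2\to\|w\|_{L^2}^2 .
$$
Proposition~\ref{prop:sup} supplies $u_n$, and Theorem~\ref{thm:fin} is proved.\qed

\section{Supercritical Case}\label{supersec}

Here $\lambda_n\to\infty$, and we assume $\hp\ne0$, as is implicit in \cite{ABG}. (If $\hp=0$, the energy does not depend on $\rho_n$.)

\begin{theorem}[Compactness]\label{thm:supc}
If $\sup_nI_{\eps_n}(u_n,A_n)<\infty$, then
$$
u_n\to0\ \text{in }L^2(\Omega),\qquad\lambda_n^{-1}(A_n-\Aperp)-\Apar\to0\ \text{in }\HH .
$$
In particular $\lambda_n^{-1}A_n\to\Apar$ in $H^1_{\rm loc}(\R^3)$.
\end{theorem}

The term $\Aperp$ is omitted in \cite{ABG}. It must be subtracted for the expression to lie in $\HH$ when $\hex_3\ne0$.

\begin{theorem}[$\Gamma$-limit]\label{thm:supg}
With respect to the convergence $(u_n,\lambda_n^{-1}A_n)\to(u,A)$ in $L^1(\Omega)\times L^1_{\rm loc}(\R^3)$, the $\Gamma$-limit of $I_{\eps_n}$ equals $\frac{\kappa^2}4|\Omega|$ at $(0,\Apar)$ and $+\infty$ elsewhere.
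\end{theorem}

\subsection{Compactness}
\begin{proof}[Proof of Theorem~\ref{thm:supc}]
The second expression is $B_n/\lambda_n$, which tends to zero by \eqref{bounds}. For the first we use the standard commutator argument (see \cite{AHS}). The components of $P:=\nabla-iA^{\lambda_n}$ are skew-symmetric on $C_c^\infty(\Omega;\C)$, and
$$
[P_1,P_3]=i\lambda_n\hex_2,\qquad[P_2,P_3]=-i\lambda_n\hex_1 .
$$
Since $|\langle[P_j,P_3]\varphi,\varphi\rangle|\le2\|P_j\varphi\|_{L^2}\|P_3\varphi\|_{L^2}$, we obtain by density
$$
\lambda_n\max(|\hex_1|,|\hex_2|)\,\|\varphi\|_{L^2}^2\le\|P\varphi\|_{L^2}^2\qquad\text{for all }\varphi\in H^1_0(\Omega;\C).
$$
Fix $\chi\in C_c^\infty(\Omega)$. By \eqref{bounds},
$$
P(\chi u_n)=\chi(\nabla-iA_n)u_n+i\chi B_nu_n+u_n\nabla\chi
$$
is bounded in $L^2$, so $\chi u_n\to0$ in $L^2$. Hence $\limsup_n\|u_n\|_{L^2}\le\|1-\chi\|_{L^4(\Omega)}\sup_n\|u_n\|_{L^4}$, and the right-hand side can be made arbitrarily small by the choice of $\chi$.
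\end{proof}

\subsection{The $\Gamma$-liminf and $\Gamma$-limsup inequalities}
\begin{proof}[Proof of Theorem~\ref{thm:supg}]
Consider a convergent sequence whose energies have a finite $\liminf$, and pass to a subsequence realizing it. Theorem~\ref{thm:supc} forces $(u,A)=(0,\Apar)$, and
$$
I_{\eps_n}(u_n,A_n)\ge\frac{\kappa^2}4\big(|\Omega|-2\|u_n\|_{L^2}^2\big)\to\frac{\kappa^2}4|\Omega| .
$$
The normal states $(0,A^{\lambda_n})$ have exactly this energy and form a recovery sequence.
\end{proof}

\end{document}
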